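\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{{\LARGE\sf Power-Law Bounds on the Number of Metastable States in Spin Glasses and Disordered Ferromagnets}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the configurations of a nearest-neighbor disordered Ising model on $Z^d$ that are stable against all flips of at most $M$ spins. Newman and Stein showed, for couplings spread over three widely separated scales, that their number grows exponentially with the volume. The growth rate supplied by their construction is exponentially small in $M$. We prove that, in every dimension and for every coupling distribution with a bounded density, the rate lies between $M^{-d(d+1)-o(1)}$ and $O(M^{-1/d})$, and that it is positive for every continuous distribution. The lower bound is uniform in $M$, so a sample of $V$ spins has stretched-exponentially many nearly orthogonal states that withstand flips of a small power of $V$ spins. In infinite volume we obtain an ensemble with overlap zero and power-law entropy. The states are built by overturning droplets in a ground state and proving that the disorder pins their walls.
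\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Overview}

A disordered magnet that is cooled quickly becomes trapped in a local minimum of its energy. Which minima act as traps depends on the rearrangements available to the system. If up to $M$ spins can turn over together, the traps are the $M$-spin-flip stable states. The logarithm of their number per unit volume, $s_M$, is known as the complexity or configurational entropy. Its decay with $M$ measures how much of the roughness of the energy landscape survives on large scales.

Most work on $s_M$ concerns $M=1$. The annealed value for the Sherrington-Kirkpatrick model was found in \cite{TE,BM80} and proved in \cite{ADLO}; see \cite{MW} for recent results on other mean-field models. Single-spin-flip stable states on finite-dimensional lattices have been counted in \cite{WB,SJ}. For general $M$ the chain is exactly solvable, with $s_M=(\ln 2)/(2M+1)$ \cite{Li,BiM}. In higher dimensions, Chatterjee \cite{Chatterjee} has proved that the Gaussian spin glass has macroscopic excitations of low energy, but he does not address whether they are local minima.

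The closest earlier work is that of Newman and Stein \cite{NS}, who treated all $d$ and all $M$. Their Theorem~1 states that, for continuous couplings of finite mean, there are uncountably many $M$-spin-flip stable states in infinite volume, and that two states reached by independent deep quenches have overlap zero. (The moment condition was later removed from the underlying convergence theorem \cite{DSN}.) Their Theorem~7 is the quantitative counterpart: $s_M>0$, provided the coupling magnitudes can take values on three widely separated scales. The proof looks for a rare pattern, namely a chain of about $2M$ very large couplings with an intermediate one at its center and small ones around it. The density of such patterns is exponentially small in $M$. A typical sample of $V$ spins contains none once $M$ exceeds a multiple of $\ln V$, and for a narrow distribution they do not occur at all. We know of no better lower bound for $d\ge2$.

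Here we replace this exponentially small bound by a power law. The states are found in typical regions of the sample. We overturn a cube of spins in the ground state and show that, if its side is a sufficiently large power of $M$, its wall can be adjusted so that no flip of $M$ or fewer spins lowers the energy. The difficulty is that there are exponentially many such flips near each site, that some of them could release exponentially little energy, and that each may trigger others.

Several ingredients have precedents. The competition between curvature and pinning is the physical picture of Huse and Henley \cite{HH}. Minimizing an energy plus a distance penalty is a familiar device for interfaces \cite{ATW}. Subcritical percolation of large couplings was used in place of a moment condition in \cite{DSN}. Our main probabilistic estimate adapts the isolation lemma \cite{MVV,BV}, in the version for several near-optimal solutions due to R\"oglin and Teng \cite{RT}; in spin glass language it is a many-bond bound on the flexibility of \cite{NS01}. Everything we need is proved below.

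One caution is in order. Our results concern the set of metastable states and ensembles that we construct on it. We make no claim about the entropy of the particular ensemble produced by a deep quench.

\subsection{Summary of results}

The Hamiltonian is
\begin{equation}
\label{eq:H}
{\cal H}(\sigma)=-\sum_e J_e\sigma_e\,,\qquad \sigma_e=\sigma_x\sigma_y\ \hbox{ for } e=\{x,y\}\,,
\end{equation}
where $\sigma_x=\pm1$ and $e$ runs over nearest-neighbor bonds of $Z^d$, $d\ge1$. The couplings ${\cal J}=(J_e)$ are independent with a common distribution $\nu$. We always assume that $\nu$ is continuous, so that
\[
\phi(t)=\sup_y\nu([y,y+t])\to0\quad\hbox{as } t\to0\,.
\]
No symmetry or moment condition is imposed. Both the Edwards-Anderson spin glass \cite{EA} and the random ferromagnet are included. The quantitative bounds assume a bounded density, i.e., $\phi(t)\le at$ for some $a$, as holds for Gaussian and uniform couplings.

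Let $\Lambda_L$ be the cube of $V=L^d$ sites centered at the origin (as nearly as parity allows), with a free, periodic or fixed boundary condition that does not depend on ${\cal J}$. A configuration is {\it $M$-stable\/} if no flip of at most $M$ spins lowers its energy. Let $N_M(L)$ be the number of $M$-stable states in $\Lambda_L$, and put
\[
s_M^-=\liminf_{L\to\infty}V^{-1}\ln N_M(L)\,,\qquad
s_M^+=\limsup_{L\to\infty}V^{-1}\ln N_M(L)\,.
\]
The overlap of two configurations in $\Lambda_L$ is $q_L(\sigma,\sigma')=V^{-1}\sum_{x\in\Lambda_L}\sigma_x\sigma'_x$.

\subsubsection{Questions}

\noindent 1) Does the entropy of $M$-stable states decay exponentially in $M$, or as a power?

\noindent 2) Are widely separated coupling scales needed for it to be positive?

\noindent 3) Can $M$ grow as a power of the volume, and are the states then still macroscopically different from one another?

\noindent 4) What do the states look like in real space?

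\noindent 5) Is there a quantitative form of the infinite-volume statement that the states are uncountable and have overlap zero?

\subsubsection{Main results}

All of the following answers are proved rigorously, in every dimension.

\medskip
\noindent 1) The decay is a power law, in the sense that for a bounded density, almost surely,
\begin{equation}
\label{eq:main}
C^{-1}M^{-d(d+1)}e^{-C\sqrt{\ln M}}\ \le\ s_M^-\ \le\ s_M^+\ \le\ (d\ln2)\,M^{-1/d}
\end{equation}
for all $M\ge1$, with $C=C(d,\nu)$. The lower bound is our main result; the upper bound is elementary (Sec.~\ref{sec:finite}).

\noindent 2) They are not needed: $s_M^->0$ for every continuous $\nu$ (Sec.~\ref{sec:finite}).

\noindent 3) Yes. For a bounded density and $0<\kappa<1/[d(d+1)]$, there are at least $\exp(V^{1-\kappa d(d+1)-o(1)})$ states that are stable against flips of $V^\kappa$ spins and have all their mutual overlaps as small as we please (Sec.~\ref{sec:finite}).

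\noindent 4) Divide the sample into blocks of side $M^{d+1+o(1)}$. For a bounded density, nearly every block contains a droplet filling nearly all of it, and overturning any collection of these droplets in the ground state gives an $M$-stable state (Sec.~\ref{sec:droplets}).

\noindent 5) Yes. There is an ensemble of infinite-volume $M$-stable states whose overlap distribution is a delta-function at zero and whose entropy per site obeys a lower bound of the form (\ref{eq:main}) (Sec.~\ref{sec:infinite}).

\subsubsection{Outline of rest of paper}

Sec.~\ref{sec:dynamics} defines a trial state in each block and a dynamics that relaxes it. Sec.~\ref{sec:confinement} shows that the relaxation ends in a droplet unless a long avalanche is possible, and Sec.~\ref{sec:avalanches} shows that long avalanches are improbable. These results are combined in Sec.~\ref{sec:droplets}. Finite volumes are treated in Sec.~\ref{sec:finite} and infinite volumes in Sec.~\ref{sec:infinite}. Sec.~\ref{sec:conclusions} lists what remains open.

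\section{Trial States and Dynamics}
\label{sec:dynamics}

Until Sec.~\ref{sec:infinite} we work in $\Lambda_L$. For $A\subset\Lambda_L$, let $\sigma^A$ be $\sigma$ with the spins in $A$ reversed, and let $\partial A$ be the set of bonds with exactly one end in $A$. Then
\begin{equation}
\label{eq:flip}
{\cal H}(\sigma^A)-{\cal H}(\sigma)=2\sum_{e\in\partial A}J_e\sigma_e\,.
\end{equation}
A {\it move\/} is a connected set of at most $M$ sites. Since (\ref{eq:flip}) is additive over the connected components of $A$, a state is $M$-stable exactly when no move lowers its energy. We break all ties by a fixed ordering of configurations and of moves. The minimizer of ${\cal H}$, i.e., the ground state, is denoted $\gamma$.

The construction has integer parameters $n,k,w$, to be chosen in Sec.~\ref{sec:droplets}, subject to
\begin{equation}
\label{eq:parameters}
n\ge13\,,\qquad k\ge2\,,\qquad w\ge2kM+2\,.
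\end{equation}
Set $\ell=nw$ and tile $Z^d$ by cubes of side $\ell$. Those contained in $\Lambda_L$ are called {\it blocks\/}. The {\it depth\/} of a site in a block $Q$ is its distance to $Z^d\setminus Q$; sites outside $Q$ have depth zero. Depth changes by at most one along a bond. We write $Q[r]$ for the set of sites of depth greater than $r$, which is a cube of side $\ell-2r$. A {\it bond of $Q$\/} is a bond of $Z^d$ with both ends in $Q$. Every bond touching $Q[1]$ is a bond of $Q$.

Fix $b>0$ with $P(|J_e|>b)\le(8d)^{-2}$. Call a bond {\it heavy\/} if $|J_e|>b$ and {\it light\/} otherwise. A block is {\it regular\/} if every self-avoiding path made of $w$ of its bonds contains at least $w/2$ light ones. Summing over paths and over the positions of the heavy bonds gives
\begin{equation}
\label{eq:regular}
P(Q\hbox{ is not regular})\le\ell^d(2d)^w2^w(8d)^{-w}=\ell^d2^{-w}\,.
\end{equation}
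These events are independent for different blocks.

Now fix a block $Q$. Let $\rho=\gamma^{Q[3w]}$ be the ground state with an inner cube overturned, and let $\Omega_Q$ be the set of configurations that agree with $\gamma$ outside $Q[1]$. The {\it trial state\/} $\tau$ is the minimizer over $\Omega_Q$ of
\begin{equation}
\label{eq:F}
F_Q(\sigma)={\cal H}(\sigma)+\lambda\,|\{x:\sigma_x\ne\rho_x\}|\,,\qquad
\lambda=\frac{40d^2b\ln\ell}{w}\,.
\end{equation}
The penalty acts as a weak field that holds the overturned cube open. Because it is weak, little energy can be released near $\tau$. Indeed, if $\sigma\in\Omega_Q$ differs from $\tau$ on at most $m$ sites and ${\cal H}(\sigma)\le{\cal H}(\tau)$, then the two penalties differ by at most $\lambda m$, and so
\begin{equation}
\label{eq:window}
0\le F_Q(\sigma)-F_Q(\tau)\le\lambda m\,,\qquad
0\le{\cal H}(\tau)-{\cal H}(\sigma)\le\lambda m\,.
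\end{equation}

We next remove the penalty and let $\tau$ relax. A {\it descent\/} is a sequence of moves, located anywhere in $\Lambda_L$, that are flipped in succession starting from $\tau$, each strictly lowering ${\cal H}$. It is {\it complete\/} if it cannot be continued. Complete descents exist because the volume is finite, and they end in $M$-stable states.

An {\it avalanche\/} is a descent whose moves have a connected union. It is {\it long\/} if it has at least $k$ moves, and their union lies in $Q[1]$ and within distance $kM$ of one of its own sites.

\section{Confinement of the Dynamics}
\label{sec:confinement}

The two lemmas of this section are deterministic. The first shows that the wall of the trial state stays near that of the overturned cube.

\smallskip
{\it Lemma 1.\/} If $Q$ is regular, then $\tau=\gamma^T$ with $Q[4w]\subset T\subset Q[2w]$.

\smallskip
{\it Proof.\/} Let $W$ be the set of sites of depth $3w$ or $3w+1$. It contains both ends of every bond in $\partial Q[3w]$. For $x\in Q$, let $h(x)$ be the least number of light bonds on a path in $Q$ from $x$ to $W$. Then $h$ is constant across heavy bonds and changes by at most one across light ones.

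Write $\tau=\rho^X$, with $X\subset Q[1]$, and for $r\ge1$ put $X_r=\{x\in X:h(x)\ge r\}$. Since $X_r$ avoids $W$, we have $\rho_e=\gamma_e$ on $\partial X_r$. Let $Y_r$ be the set of bonds joining $X_r$ to $X\setminus X_r$. Then $\tau_e=\gamma_e$ on $Y_r$, and $\tau_e=-\gamma_e$ on the rest of $\partial X_r$. Flipping $X_r$ in $\tau$ lowers the penalty by $\lambda|X_r|$ and cannot lower $F_Q$. Therefore
\[
\lambda|X_r|\ \le\ 2\sum_{e\in\partial X_r}J_e\tau_e
\ =\ -2\sum_{e\in\partial X_r}J_e\gamma_e+4\sum_{e\in Y_r}J_e\gamma_e
\ \le\ 4\sum_{e\in Y_r}|J_e|\,,
\]
where the last step uses that $\gamma$ is a ground state.

The value of $h$ changes across each bond of $Y_r$, so that bond is light and has an end in $X_r\setminus X_{r+1}$. Hence $\lambda|X_r|\le8db\,(|X_r|-|X_{r+1}|)$, which gives
\[
|X_{r+1}|\le e^{-\lambda/(8db)}|X_r|\,.
\]
For $r=\lceil w/2\rceil$ we have $r-1\ge w/4$, and so $|X_r|\le\ell^de^{-\lambda w/(32db)}=\ell^{-d/4}<1$. Thus $h<w/2$ throughout $X$.

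A site of $Q$ with depth at most $2w$, or greater than $4w$, is at least $w$ steps from $W$. By regularity it has $h\ge w/2$, so it is not in $X$. The symmetric difference $T$ of $Q[3w]$ and $X$ therefore has the stated property. $\,\diamond$

\smallskip
{\it Lemma 2.\/} If $Q$ is regular and admits no long avalanche, then every complete descent ends in a state $\gamma^D$ with $Q[5w]\subset D\subset Q[w]$.

\smallskip
{\it Proof.\/} Consider any descent, and let $U$ be a connected component of the union of its moves. Moves in different components share no boundary bond. By (\ref{eq:flip}), the moves in $U$, taken in their original order, therefore form a descent by themselves, and hence an avalanche.

The first of these moves lowers the energy of $\tau$, and it cannot lower that of $\gamma$. Its boundary thus contains a bond with $\tau_e\ne\gamma_e$. By Lemma~1, both ends of this bond have depth in $[2w,4w+1]$, so $U$ contains a site with such a depth. From (\ref{eq:parameters}) we conclude that
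\begin{equation}
\label{eq:shell}
\hbox{if $U$ has diameter at most $2kM$, then } U\subset Q[w]\setminus Q[5w]\,.
\end{equation}

Suppose that at some step a component acquires $k$ or more moves. Let $A$ be the move made at the first such step, and let $z\in A$. Just before this step, every component had at most $(k-1)M$ sites. The new component consists of $A$ and of earlier components that meet or neighbor $A$, so it lies within distance $kM$ of $z$. By (\ref{eq:shell}) it also lies in $Q[1]$. Its moves then form a long avalanche, contrary to hypothesis.

So every component has fewer than $k$ moves and hence fewer than $kM$ sites. By (\ref{eq:shell}), the descent changes spins only in $Q[w]\setminus Q[5w]$. Lemma~1 completes the proof. $\,\diamond$

\section{Probability of a Long Avalanche}
\label{sec:avalanches}

\subsection{An isolation estimate}

By (\ref{eq:window}), a long avalanche visits many configurations that nearly minimize $F_Q$. We show that this requires many couplings to be finely tuned. The estimate involves no sum over the shapes of the moves, which is why it is polynomial in $M$.

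\smallskip
{\it Lemma 3.\/} Let $k=2^K$ with $K$ a positive integer. For any set $I$ of blocks, the probability that every block in $I$ admits a long avalanche is at most $p^{|I|}$, where
\begin{equation}
\label{eq:p}
p=\ell^d\left[\,8d\,(3kM)^d\,\phi(\lambda kM)\,\right]^K .
\end{equation}

\smallskip
{\it Proof.\/} Put $\eta=\lambda kM$. We first extract a short record from each avalanche, and then bound the probability of a given collection of records.

Suppose $Q$ admits a long avalanche, lying within distance $kM$ of $z\in Q$. Let ${\cal L}_0\subset\Omega_Q$ consist of $\tau$ and the states reached after $1,\ldots,k-1$ moves. These $2^K$ states have distinct energies, and hence distinct bond variables. By (\ref{eq:window}), each has $F_Q$ within $\eta$ of its minimum.

For $i=1,\ldots,K$, choose a bond $e_i$ such that $\sigma_{e_i}$ is not constant on ${\cal L}_{i-1}$. Let $\xi_i$ be a value that $\sigma_{e_i}$ takes on at least half of ${\cal L}_{i-1}$, and set ${\cal L}_i=\{\sigma\in{\cal L}_{i-1}:\sigma_{e_i}=\xi_i\}$. The choice is possible because $|{\cal L}_{i-1}|\ge2^{K-i+1}\ge2$. The $e_i$ are distinct bonds of $Q$, each with an end within distance $kM$ of $z$. We call $(e_1,\xi_1,\ldots,e_K,\xi_K)$ the {\it record\/} of $Q$. The number of possible records is at most
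\begin{equation}
\label{eq:records}
\ell^d\left[\,4d\,(3kM)^d\,\right]^K .
\end{equation}
Given a record, define
\[
G_i^\pm=\min\{F_Q(\sigma):\ \sigma\in\Omega_Q,\ \sigma_{e_j}=\xi_j\hbox{ for } j<i,\ \sigma_{e_i}=\pm1\}\,.
\]
For the record just constructed, both sets being minimized over contain a member of ${\cal L}_0$. They are therefore nonempty, and
\begin{equation}
\label{eq:tuning}
|G_i^+-G_i^-|\le\eta\,,\qquad i=1,\ldots,K\,.
\end{equation}

Now fix a possible record for each $Q\in I$, and let $S$ be the set of the $K|I|$ bonds in these records. We must allow for the fact that $\Omega_Q$ and $F_Q$ are defined in terms of $\gamma$, which depends on all the couplings. For each realizable pattern $\pi\in\{-1,1\}^S$, let $\gamma_\pi$ minimize ${\cal H}$ among configurations whose bond variables on $S$ equal $\pi$. The couplings in $S$ contribute a constant to ${\cal H}$ on this class, so $\gamma_\pi$ depends only on the couplings outside $S$. The true ground state $\gamma$ is always one of the $\gamma_\pi$. At the cost of a factor $2^{K|I|}$, we may therefore fix $\pi$ and bound the probability of (\ref{eq:tuning}) with $\gamma_\pi$ used in place of $\gamma$ in all definitions.

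Condition on the couplings outside $S$. This fixes $\gamma_\pi$, and with it each $\Omega_Q$ and each penalty term. If one of the sets defining the $G_i^\pm$ is empty, there is nothing to estimate. Otherwise, for each block,
\[
G_i^+-G_i^-=-2J_{e_i}+g_i(J_{e_{i+1}},\ldots,J_{e_K})
\]
for some function $g_i$. Indeed, the couplings on $e_1,\ldots,e_{i-1}$ cancel from the difference, and so do the record couplings of other blocks, whose bond variables are constant on $\Omega_Q$.

The $i$-th condition in (\ref{eq:tuning}) thus confines $J_{e_i}$ to an interval of length $\eta$ determined by $J_{e_{i+1}},\ldots,J_{e_K}$. Integrating over $J_{e_1}$, then $J_{e_2}$, and so on in each block, we find that the conditional probability is at most $\phi(\eta)^{K|I|}$. Multiplying by $2^{K|I|}$, and by (\ref{eq:records}) for each block, gives $p^{|I|}$. $\,\diamond$

\subsection{Other continuous distributions}

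If $\phi$ tends to zero very slowly, (\ref{eq:p}) may be useless. A cruder argument then applies, which does not track the dependence on $M$.

\smallskip
{\it Lemma 4.\/} Fix $M$ and $n$, and take $k=\lceil\ell^{1/(4d)}\rceil$. For any continuous $\nu$ and all large $w$, the conclusion of Lemma~3 holds with (\ref{eq:p}) replaced by a number $p$, independent of $L$ and of the boundary condition, that tends to zero as $w\to\infty$.

\smallskip
{\it Proof.\/} Condition (\ref{eq:parameters}) holds for large $w$. The union $U$ of a long avalanche has at most $(3kM)^d$ sites. By (\ref{eq:window}), each of its moves releases an energy of at most
\[
\eta=\lambda(3kM)^d=O(\ell^{-3/4}\ln\ell)\,.
\]
Call a site of $Q$ {\it marginal\/} if it belongs to a move $A\subset Q[1]$ such that $|\sum_{e\in\partial A}\pm J_e|\le\eta/2$ for some choice of the signs. Summing over moves and signs, a given site is marginal with probability at most $\theta=C(d,M)\phi(\eta)$, and $\theta\to0$. The event depends only on bonds of $Q$ within distance $M$ of the site.

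Every site of $U$ is marginal. The avalanche visits more than $k$ configurations, which differ only on $U$, so $|U|\ge m=\lceil\log_2k\rceil$. Hence $Q$ contains a connected set of exactly $m$ marginal sites. There are at most $\ell^d(2d)^{2m}$ connected sets of this size in $Q$, and each contains at least $m/(4M+1)^d$ sites at mutual distances greater than $2M$. Once $\theta<1$, the probability of finding such a marginal set is at most
\[
p=\ell^d\left[(2d)^2\,\theta^{1/(4M+1)^d}\right]^m .
\]
This tends to zero because $m\ge(\log_2\ell)/(4d)$. The event just estimated depends only on the bonds of $Q$, so these events are independent for different blocks. $\,\diamond$

\section{Metastable Droplets}
\label{sec:droplets}

We can now state the structural result from which all our lower bounds follow.

\smallskip
{\it Theorem 1.\/} Let $\nu$ be continuous, $M\ge1$ and $0<\delta<1$, and put $n=\lceil12d/\delta\rceil$. There is an integer $w>M$ such that the following holds, with $\ell=nw$, for every $L$ and every boundary condition. One can assign to each block $Q$ a random set $D_Q$, called a {\it droplet\/} when it is nonempty, so that:

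\noindent (a) every droplet satisfies $Q[5w]\subset D_Q\subset Q[w]$;

\noindent (b) among any $m\ge1$ given blocks, the probability that more than $\delta m$ have no droplet is at most $e^{-m}$;

\noindent (c) overturning any collection of droplets in $\gamma$ gives an $M$-stable state.

\noindent If $\nu$ has a bounded density, one can take
\begin{equation}
\label{eq:ell}
\ell\le C\,M^{d+1}e^{C\sqrt{\ln M}}\,,\qquad C=C(d,\nu,\delta)\,.
\end{equation}

\smallskip
{\it Proof.\/} If $Q$ is regular and admits no long avalanche, choose a complete descent and let $D_Q$ be the set given by Lemma~2. Otherwise put $D_Q=\emptyset$. Then (a) holds, and each $\gamma^{D_Q}$ is $M$-stable.

For (c), let $A$ be a move whose boundary meets $\partial D_Q$. Then $A$ contains a site of depth at least $w>M$ in $Q$, so $A\subset Q[1]$ and $\partial A$ consists of bonds of $Q$. In particular $\partial A$ meets the boundary of no other droplet. After any collection of droplets is overturned, the energy change of any move is therefore the same as in $\gamma$ or in a single $\gamma^{D_Q}$. It is thus nonnegative.

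For (b), put $p_0=(4e)^{-2/\delta}$, and suppose that $p$ and the bound (\ref{eq:regular}) are both at most $p_0$. If more than $\delta m$ blocks have no droplet, then at least $\delta m/2$ are not regular or at least $\delta m/2$ admit a long avalanche. The probability of this is at most $2\cdot2^mp_0^{\delta m/2}\le e^{-m}$. For a general continuous $\nu$, Lemma~4 shows that both bounds are below $p_0$ when $w$ is large.

It remains to choose the parameters when $\phi(t)\le at$. Take
\[
K=4d+\lceil\sqrt{\ln M}\,\rceil\,,\qquad k=2^K\,,\qquad w=M^{d+1}R^K\,,
\]
where $R\ge8$ is an integer that will depend only on $d,\nu,\delta$. Then (\ref{eq:parameters}) holds and $M\le e^{K^2}$. Also $\ln\ell\le C_1K^2\ln R$, where $C_1$, like $C_2$ below, depends only on $d,\nu,\delta$. The square bracket in (\ref{eq:p}) is at most
\[
8d\,3^da\,\lambda\,(kM)^{d+1}\ \le\ C_2K^2\,2^{(d+1)K}R^{-K}\ln R\ \le\ R^{-K/2}\,,
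\]
where the last inequality holds for all $K\ge1$ once $R$ is large. Since $dK\le K^2/4$, we obtain
\[
p\ \le\ n^dM^{d(d+1)}R^{dK}R^{-K^2/2}\ \le\ n^d\left(e^{d(d+1)}R^{-1/4}\right)^{K^2}.
\]
For large $R$ this is at most $p_0$, uniformly in $M$. So is $\ell^d2^{-w}=n^dw^d2^{-w}$, because $w\ge R$. Finally, $\ell=nM^{d+1}R^K$ satisfies (\ref{eq:ell}). $\,\diamond$

\smallskip
{\it Remark.\/} The choice of $n$ gives
\begin{equation}
\label{eq:fill}
|Q\setminus Q[6w]|\le\delta\,\ell^d\,,
\end{equation}
so each droplet fills at least a fraction $1-\delta$ of its block. The proof uses nothing about the multiplicity of infinite-volume ground states, or about their sensitivity to boundary conditions.

\section{Numbers and Overlaps in Finite Volumes}
\label{sec:finite}

Each droplet stores one bit. Because the droplets occupy most of the volume, different choices of these bits also give macroscopically different states.

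\smallskip
{\it Theorem 2.\/} Let $\nu$ be continuous, $M\ge1$ and $0<\epsilon<1$. Let $\ell$ be the block size of Theorem~1 for $\delta=\epsilon/4$, and put $c=\delta^2/(8d)$. If $L\ge\ell/c$, then with probability at least $1-\exp(-cV/\ell^d)$:

\noindent (a) $N_M(L)\ge2^{V/(2\ell^d)}$;

\noindent (b) there is a family of at least $\exp(cV/\ell^d)$ $M$-stable states, every two of which satisfy $|q_L(\sigma,\sigma')|\le\epsilon$.

\smallskip
{\it Proof.\/} The number of blocks is $m\ge(L/\ell-2)^d\ge(1-\delta)V/\ell^d$. By Theorem~1, with probability at least $1-e^{-m}\ge1-\exp(-cV/\ell^d)$, the number of droplets is
\[
m'\ge(1-\delta)m\ge V/(2\ell^d)\,.
\]
For $u\in\{-1,1\}^{m'}$, let $\sigma(u)$ be obtained from $\gamma$ by overturning the droplets with $u_Q=-1$. These states are distinct and $M$-stable, which proves (a).

The cubes $Q[5w]$ inside the droplets have equal volumes. By (\ref{eq:fill}), together they cover at least a fraction $(1-\delta)^3\ge1-3\delta$ of $\Lambda_L$. On each of them $\sigma(u)_x\sigma(u')_x=u_Qu'_Q$. Hence
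\[
|q_L(\sigma(u),\sigma(u'))|\le|u\cdot u'|/m'+3\delta\,.
\]
For fixed $u$, Hoeffding's inequality bounds the fraction of vectors $u'$ with $|u\cdot u'|>\delta m'$ by $2e^{-\delta^2m'/2}$. Choosing vectors one at a time, we can therefore find at least $\frac12e^{\delta^2m'/2}$ of them with all mutual products at most $\delta m'$ in absolute value. Since $V/\ell^d\ge1/c\ge8/\delta^2$, this number is at least $\exp(cV/\ell^d)$, which proves (b). $\,\diamond$

\smallskip
For the upper bound we cut the sample into cubes of at most $M$ sites, as is done for energy densities in the proof of Theorem~3 of \cite{NS}.

\smallskip
{\it Theorem 3.\/} For every continuous $\nu$, almost surely, for all $M\ge1$,
\[
0<s_M^-\le s_M^+\le(d\ln2)\,M^{-1/d}\,.
\]
If $\nu$ has a bounded density, then the lower bound in (\ref{eq:main}) holds almost surely. In that case, for $0<\kappa<1/[d(d+1)]$, $0<\epsilon<1$ and $M=\lfloor V^\kappa\rfloor$, almost surely $\Lambda_L$ has at least
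\[
\exp\left(V^{1-\kappa d(d+1)-o(1)}\right)
\]
$M$-stable states with mutual overlaps at most $\epsilon$ in absolute value, as $L\to\infty$.

\smallskip
{\it Proof.\/} For fixed $M$, take $\epsilon=1/2$ in Theorem~2. The exceptional probabilities are summable in $L$, so the Borel-Cantelli lemma gives $s_M^-\ge(\ln2)/(2\ell^d)$. Inserting (\ref{eq:ell}) gives the lower bound in (\ref{eq:main}). If instead $M=\lfloor V^\kappa\rfloor$, then $\ell\le V^{\kappa(d+1)+o(1)}=o(L)$. The exceptional probabilities are again summable, and Theorem~2(b) gives the last claim.

For the upper bound, let $r=\lfloor M^{1/d}\rfloor$. Let $\Gamma$ be the set of sites of $\Lambda_L$ with some coordinate, measured from the lowest corner, divisible by $r+1$. Then $|\Gamma|\le dV(M^{-1/d}+L^{-1})$. For any of our boundary conditions, the components of $\Lambda_L\setminus\Gamma$ have at most $r^d\le M$ sites.

Suppose that two distinct $M$-stable states agree on $\Gamma$, and let $A$ be a component of the set where they differ. Then $A$ is a move with nonempty boundary. By (\ref{eq:flip}), flipping it changes the two energies by opposite amounts. Both changes are nonnegative, so both vanish. For continuous $\nu$ this has probability zero. Thus $N_M(L)\le2^{|\Gamma|}$ almost surely. $\,\diamond$

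\smallskip
{\it Remark.\/} The upper exponent is exact in one dimension \cite{Li,BiM}. Positivity of $s_M^-$ now includes the case, explicitly left out in \cite{NS}, of ferromagnetic couplings confined to a narrow interval.

\section{Infinite Volumes}
\label{sec:infinite}

Droplets of a single size leave a small fraction of the spins untouched, so overturning them at random gives an overlap that is small but not zero. To obtain exactly zero we use droplets of infinitely many sizes.

\smallskip
{\it Theorem 4.\/} Let $\nu$ be continuous and $M\ge1$. There is a finite $\ell$ such that, for almost every ${\cal J}$, the $M$-stable states on $Z^d$ carry a probability measure $\mu$ with the following properties:

\noindent (a) if $\sigma$ and $\sigma'$ are drawn independently from $\mu$, then $q_L(\sigma,\sigma')\to0$ almost surely;

\noindent (b) for all large $L$, every spin pattern in $\Lambda_L$ has $\mu$-probability at most $2^{-V/(2\ell^d)}$.

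\noindent If $\nu$ has a bounded density, $\ell$ satisfies (\ref{eq:ell}) with $C=C(d,\nu)$.

\smallskip
{\it Proof.\/} For $j\ge1$ put $\delta_j=3^{-d}2^{-j-2}$. Let $w_j$ and $\ell_j$ be given by Theorem~1 for $(M_j,\delta_j)$, where $M_1=M$ and $M_{j+1}=\ell_j$. Then $w_{j+1}>\ell_j>w_j>M$. We refer to the corresponding blocks and droplets as those of {\it level\/} $j$, and we take $\ell=\ell_1$.

We first pass to infinite volume. In $\Lambda_L$ with free boundary conditions, consider the joint distribution of ${\cal J}$, $\gamma$ and the sets $D_Q$ of all levels. Here $\gamma=+1$ outside $\Lambda_L$, and $D_Q=\emptyset$ for cubes not contained in $\Lambda_L$. The marginal of ${\cal J}$ is fixed and the other variables range over a compact space, so there is a weak limit along a subsequence.

Stability against a given finite flip is a closed condition on finitely many variables. In the limit, therefore, $\gamma$ and every $\gamma^{D_Q}$ are $M$-stable on $Z^d$. Parts (a) and (b) of Theorem~1 also pass to the limit. By the Borel-Cantelli lemma, almost surely, for each $j$ and all large $L$, at most a fraction $\delta_j$ of the level-$j$ blocks in $\Lambda_L$ have no droplet. For almost every ${\cal J}$ we can thus fix $\gamma$ and droplets having all these properties.

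Next we remove conflicts between levels. Call a level-$j$ droplet {\it active\/} if its block is disjoint from $\Lambda_{\ell_j}$. Each site lies in the blocks of only finitely many active droplets. Call an active droplet {\it retained\/} unless its block contains an end of a boundary bond of an active droplet of higher level.

To see that few droplets are lost, let $\Sigma_i$ be the union of the shells $Q\setminus Q[6w_i]$ over the level-$i$ blocks disjoint from $\Lambda_{\ell_i}$. Then
\[
|\Sigma_i\cap\Lambda_L|\le3^d\delta_iV\qquad\hbox{for every } L\,.
\]
For $L\le\ell_i$ the set is empty. For $L>\ell_i$ the blocks meeting $\Lambda_L$ have total volume at most $3^dV$, and (\ref{eq:fill}) applies.

The ends of the boundary bonds of a level-$i$ droplet have depth in $[w_i,5w_i+1]$. For $j<i$, this depth varies by at most $\ell_j-1\le w_i-2$ over a level-$j$ block. So the block of an active level-$j$ droplet that is not retained lies in $\Sigma_i$ for some $i>j$. It follows that the sites not covered by retained level-$j$ droplets have upper density at most
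\begin{equation}
\label{eq:uncovered}
2\delta_j+3^d\sum_{i>j}\delta_i\ \le\ 2^{-j-1}\,.
\end{equation}

Give the retained droplets independent fair signs $u_D$, and let $\mu$ be the distribution of
\[
\sigma_x=\gamma_x\prod_{D\ni x}u_D\,.
\]
Suppose the boundary of a move $A$ meets that of some retained droplet, and let $D$ be such a droplet of lowest level. As in the proof of Theorem~1(c), $\partial A$ consists of bonds of the block of $D$. So $\partial A$ meets the boundary of no other droplet of that level and, since $D$ is retained, of no active droplet of higher level. The energy change of any move is therefore the same as in $\gamma$ or in a single $\gamma^D$. Thus $\sigma$ is $M$-stable.

By (\ref{eq:uncovered}), for large $L$ at least $V/(2\ell_1^d)$ retained level-1 droplets have their blocks inside $\Lambda_L$. For such a droplet and $e\in\partial D$, we have $\sigma_e=\gamma_eu_D$. The pattern of $\sigma$ in $\Lambda_L$ thus determines all of their signs, which proves (b).

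Finally, $\sigma_x\sigma'_x=\prod_{D\ni x}v_D$, where the $v_D=u_Du'_D$ are independent fair signs. Fix $j$ and condition on the $v_D$ of all other levels. The retained level-$j$ droplets contribute to $Vq_L$ a sum $\sum_Dc_Dv_D$, with $|c_D|\le\ell_j^d$ and $\sum_D|c_D|\le V$. By Hoeffding's inequality, this sum exceeds $tV$ in absolute value with probability at most $2\exp(-t^2V/(2\ell_j^d))$. It is therefore $o(V)$ almost surely. By (\ref{eq:uncovered}), $\limsup_L|q_L|\le2^{-j-1}$ almost surely. Since $j$ is arbitrary, (a) follows. $\,\diamond$

\smallskip
{\it Remark.\/} Part (b) implies that $\mu$ has no atoms. Theorem~4 thus gives, for the ensemble $\mu$, both the uncountability and the zero overlap of Theorem~1 of \cite{NS}. For a bounded density it adds an entropy per site of at least $M^{-d(d+1)-o(1)}$.

\section{Conclusions}
\label{sec:conclusions}

For couplings with a bounded density, the entropy of $M$-spin-flip stable states lies between two powers of $M$ in every dimension, for spin glasses and random ferromagnets alike. The states responsible for the lower bound require no exceptional pattern of couplings. They come from droplets that can be pinned in nearly every block of the sample.

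The exponent can be read off from the proof. A field of strength $\lambda$ holds open a droplet of linear size about $1/\lambda$. When the field is removed, a move can release an energy of about $\lambda M$, and there are about $M^d$ nearby bonds through which an avalanche might continue. Avalanches therefore stop when $\lambda M^{d+1}$ is small. This leaves one bit in each volume $M^{d(d+1)+o(1)}$.

Three problems remain open. The exponents in (\ref{eq:main}) do not match, and we have not shown that $\ln s_M^\pm/\ln M$ converges when $d\ge2$. We do not know whether the deep-quench ensemble of \cite{NS} itself has power-law entropy. Lastly, our estimates rely on the continuity of $\nu$ and do not apply to the $\pm J$ model.

\end{document}
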